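\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\cB{\mathcal{B}}
\newcommand\cM{\mathcal{M}}
\renewcommand\Re{\operatorname{Re}}

\title[Obstructions to product formulas]
{Heckman--Opdam polynomials:\\
obstructions to product formulas and convolution structures
in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $1$, Gasper's theorems attach to the Jacobi polynomials two positive convolution structures, one on the torus and one on the weights, for every nonnegative multiplicity. We show that both statements are false in higher dimension. For the root system $BC_n$ with $n\ge2$, we find two independent conditions on the multiplicities without which there is no product formula with uniformly bounded complex measures. When the first one fails, some generalized translation is unbounded on $L^p$ for all large $p$. This determines exactly which members of the three continuous families attached to Grassmannians have a product formula. On the dual side, every irreducible reduced root system which is not of type $A$ has negative linearization coefficients for each constant multiplicity $k>2$, and for each $k>1$ if there are two root lengths.
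\end{abstract}

\maketitle

\section{Introduction}

Let $\cR$ be a crystallographic root system, possibly nonreduced, with Weyl group $W$. Let $k=(k_\alpha)$ be a nonnegative multiplicity and $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$. The Heckman--Opdam polynomials $P_\lambda$, indexed by the dominant weights, are the $W$-invariant exponential polynomials with highest term $e^\lambda$ which satisfy
\begin{equation}\label{eigen}
\Bigl(\Delta+\sum_{\alpha>0}k_\alpha\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,\partial_\alpha\Bigr)P_\lambda=(\lambda,\lambda+2\rho)\,P_\lambda .
\end{equation}
The normalized polynomial $\varphi_\lambda=P_\lambda/P_\lambda(0)$ is the symmetrization of Opdam's hypergeometric function with spectral parameter $\lambda+\rho$, viewed on a compact torus $\T$. Our references are \cite{HS} and \cite{Op}.

Two product formulas are at stake. The first one,
\begin{equation}\label{prod}
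\varphi_\lambda(x)\,\varphi_\lambda(y)=\int_{\T}\varphi_\lambda(z)\,d\mu_{x,y}(z)\qquad\text{for all }\lambda,
\end{equation}
defines translations and a convolution on the torus. The second one,
\begin{equation}\label{lin}
P_\mu P_\nu=\sum\nolimits_\lambda c_{\mu\nu}^{\lambda}\,P_\lambda ,
\end{equation}
defines the dual convolution. In dimension $1$, Gasper \cite{G1,G2} proved that, for every $k\ge0$, the $\mu_{x,y}$ exist as probability measures and the $c_{\mu\nu}^\lambda$ are nonnegative. For Opdam's functions on the line, Anker, Ayadi and Sifi \cite{AAS} obtained a product formula whose measures are signed but uniformly bounded. That is enough for the $L^p$ theory of the convolution.

In higher dimension, both positivity statements hold when $k$ comes from a compact symmetric space. Remling and R\"osler \cite{RR} extended \eqref{prod} to three half-lines of multiplicities of type $BC$. In the rational setting, R\"osler \cite{R1} conjectured positivity for all $k\ge0$. The weaker property of uniform boundedness is Problem 3.25 in \cite{An}, and the $L^p$ boundedness of Dunkl translations is recorded as open in \cite{HM}. In type $A$, the positivity of \eqref{lin} is predicted by Stanley's conjecture \cite{St}; see \cite{Mi} for recent work. The Laplace-type representation of Opdam's functions is now known to be positive for all $k\ge0$ \cite{MS}. It is thus natural to ask whether Gasper's theorems, or at least the uniform boundedness in \eqref{prod}, hold for all root systems and all $k\ge0$. We answer these questions in the negative.

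In the first part of the paper, $\cR$ is of type $BC_n$ with $n\ge2$. Let $k_1,k_2,k_3$ be the multiplicities of the roots $e_i$, $2e_i$, $e_i\pm e_j$, with $k_3>0$. We prove that \eqref{prod} can hold with uniformly bounded complex measures only if
\begin{equation}\label{conditions}
k_1\in\cW:=\{0,k_3,\dots,(n-1)k_3\}\cup\,](n-1)k_3,+\infty[\qquad\text{and}\qquad k_2\le k_3 .
\end{equation}
If the first condition fails, there is a pair $(x,y)$ for which no measure $\mu_{x,y}$ exists at all, and the translation by $x$ is unbounded on $L^p$ for large $p$. It follows that the range of parameters in \cite{RR}, together with the geometric values, is the exact one. The obstructions also apply to Opdam's nonsymmetric polynomials. They arise at vertices of the alcove other than the origin.

The Wallach set $\cW$ is familiar from the work of R\"osler and Voit \cite{RV}. Using a method of Sokal \cite{So}, they showed that Sonine formulas for Bessel functions of type $B_n$ may fail. Our first obstruction has the same source. The point is that it can be read off from the product formula itself.

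In the second part we turn to \eqref{lin}, for an irreducible reduced root system and a constant multiplicity $k$. We show that some $c_{\mu\nu}^\lambda$ is negative
\begin{itemize}
\item for every $k>1$, in types $B_n$, $C_n$ ($n\ge2$), $F_4$ and $G_2$;
\item for every $k>2$, in types $D_n$ ($n\ge4$), $E_6$, $E_7$ and $E_8$.
\end{itemize}
Hence type $A$ is the only one in which positivity can hold for all $k$, as Stanley's conjecture predicts it does there.

These results stop short of a classification. We do not know whether \eqref{conditions} is sufficient in general, nor whether \eqref{lin} is positive below the two thresholds. We do not decide Stanley's conjecture, or the noncompact and rational problems mentioned above.

Section 2 collects formulas for Jack polynomials and Bessel functions. Section 3 treats the product formula at a vertex. Section 4 is about the translations and contains the second obstruction. Section 5 deals with the dual convolution.

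\section{Preliminaries}\label{prelim}

In Sections 2--4, $\cR$ is of type $BC_n$. We take $\T=(\R/\pi\Z)^n$, with positive roots $2\theta_i$, $4\theta_i$, $2(\theta_i\pm\theta_j)$, and we abbreviate
\[
\kappa=k_3>0,\qquad a=k_1+k_2-\tfrac12,\qquad b=k_2-\tfrac12,
\]
\[
A=a+1+\kappa(n-1),\qquad B=b+1+\kappa(n-1).
\]
The $\varphi_\lambda=\varphi_\lambda^{(a,b)}$ are indexed by partitions with at most $n$ parts. They are orthogonal for the weight
\[
\delta(\theta)=\prod_i|\sin\theta_i|^{2k_1+2k_2}|\cos\theta_i|^{2k_2}\prod_{i<j}|\sin^2\theta_i-\sin^2\theta_j|^{2\kappa},
\]
and they are symmetric polynomials in $u_i=\sin^2\theta_i$. In these variables the measure $\delta(\theta)\,d\theta$ is a multiple of $\prod u_i^a(1-u_i)^b\prod_{i<j}|u_i-u_j|^{2\kappa}\,du$. In this form the polynomials make sense for all $a,b>-1$, and
\begin{equation}\label{flip}
\varphi_\lambda^{(a,b)}(1-u)=\varphi_\lambda^{(a,b)}(\mathbf 1)\,\varphi_\lambda^{(b,a)}(u),\qquad \mathbf 1=(1,\dots,1).
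\end{equation}

Let ${\rm J}_\nu$ be the Jack polynomial in $n$ variables with parameter $1/\kappa$, normalized by ${\rm J}_\nu(\mathbf 1)=1$, and let $[z]_\nu=\prod_i(z-\kappa(i-1))_{\nu_i}$. By \cite{St},
\begin{equation}\label{jack}
{\rm J}_{(m^n)}(u)=(u_1\cdots u_n)^m,\qquad
{\rm J}_\nu(u_1,\dots,u_j,0,\dots,0)=\frac{[j\kappa]_\nu}{[n\kappa]_\nu}\,{\rm J}^{(j)}_\nu(u_1,\dots,u_j),
\end{equation}
where ${\rm J}_\nu^{(j)}$ is the normalized polynomial in $j$ variables. For $x,y>0$, let $S^{(n)}_{x,y}$ be the probability measure on $[0,1]^n$ proportional to
\[
\prod_i u_i^{x-1}(1-u_i)^{y-1}\prod_{i<j}|u_i-u_j|^{2\kappa}\,du .
\]
Kadell's integral \cite{Ka} reads
\begin{equation}\label{kadell}
\int{\rm J}_\nu\,dS^{(n)}_{x,y}=\frac{[x+\kappa(n-1)]_\nu}{[x+y+2\kappa(n-1)]_\nu}.
\end{equation}

We shall also use the expansion (see \cite{La,BF})
\begin{equation}\label{expansion}
\varphi^{(a,b)}_\lambda=\sum_{\nu\subset\lambda}\gamma_{\lambda\nu}\,\frac{{\rm J}_\nu}{[A]_\nu},
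\qquad\text{where $\gamma_{\lambda\nu}$ depends on $(a,b)$ only through $a+b$.}
\end{equation}
Here is the reason. In the variables $u$, the operator in \eqref{eigen} is a multiple of $E-D$, where
\begin{align*}
E&=\sum_i\bigl(u_i\partial_i^2+(a+1)\partial_i\bigr)+2\kappa\sum_{i\ne j}\frac{u_i}{u_i-u_j}\partial_i,\\
D&=\sum_i\bigl(u_i^2\partial_i^2+(a+b+2)u_i\partial_i\bigr)+2\kappa\sum_{i\ne j}\frac{u_i^2}{u_i-u_j}\partial_i .
\end{align*}
The operator $D$ is diagonal on the ${\rm J}_\nu$, with eigenvalues strictly increasing under inclusion. The operator $E$ maps ${\rm J}_\nu/[A]_\nu$ to $\sum\binom{\nu}{\nu^-}{\rm J}_{\nu^-}/[A]_{\nu^-}$, where $\nu^-$ is obtained by removing one box and the generalized binomial coefficients depend only on $\kappa$. So the matrix of $E-D$ in this basis involves only $a+b$.

Finally, let $\cB(y,\xi)$ be the Bessel function of type $B_n$ with multiplicities $(k_0,\kappa)$, that is, the $W$-average of the Dunkl kernel at $(y,i\xi)$. Its Jack series \cite{BF,R2} reduces on the first axis to
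\begin{equation}\label{bessel}
\cB(ce_1,\xi)=\sum_{r\ge0}\frac{(-c^2/4)^r\,g_r(\xi)}{(n\kappa)_r\,(m)_r},\qquad
\sum_{r\ge0}g_r(\xi)\,t^r=\prod_i(1-t\xi_i^2)^{-\kappa},
\end{equation}
where $m=k_0+\kappa(n-1)+\frac12$. From now on $k_0=k_1+k_2$. Let $\xi_\lambda\in\R^n$ be the spectral parameter of $\varphi_\lambda$, namely its highest weight plus $\rho$. The rational limit \cite{dJ,RV} states that, for fixed $y$,
\begin{equation}\label{limit}
\varphi_\lambda(\varepsilon y)-\cB(y,\varepsilon\xi_\lambda)\longrightarrow0\qquad\text{as }\varepsilon\to0,
\end{equation}
uniformly as long as $\varepsilon\xi_\lambda$ stays bounded.

\section{Product formula at a vertex}

Let $v_n=(\frac\pi2,\dots,\frac\pi2)$ be the point where $u=\mathbf 1$.

\begin{theorem}\label{wallach}
Assume $n\ge2$. There is a complex measure $\mu$ on $\T$ such that
\[
\varphi_\lambda(v_n)^2=\int_\T\varphi_\lambda\,d\mu\qquad\text{for all }\lambda
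\]
if and only if $k_1\in\cW$. In that case $\mu$ may be chosen to be a probability measure.
\end{theorem}

Let $\cM$ be the linear form on symmetric polynomials in $u$ defined by $\cM[\varphi_\lambda]=\varphi_\lambda(v_n)^2$. We begin by computing it.

\begin{lemma}\label{moments}
We have $\cM[{\rm J}_\nu]=[k_1]_\nu/[A]_\nu$ for every $\nu$.
\end{lemma}

\begin{proof}
Define a linear form $\cM'$ by $\cM'[{\rm J}_\nu(1-u)]=[B]_\nu/[A]_\nu$. According to \eqref{flip} and \eqref{expansion},
\[
\varphi_\lambda^{(a,b)}(u)=\varphi_\lambda^{(a,b)}(\mathbf 1)\sum_\nu\gamma_{\lambda\nu}\frac{{\rm J}_\nu(1-u)}{[B]_\nu},
\]
with the same coefficients $\gamma_{\lambda\nu}$ as for $(a,b)$. Therefore
\[
\cM'[\varphi_\lambda^{(a,b)}]=\varphi_\lambda^{(a,b)}(\mathbf 1)\sum_\nu\frac{\gamma_{\lambda\nu}}{[A]_\nu}=\varphi_\lambda^{(a,b)}(\mathbf 1)^2,
\]
so that $\cM'=\cM$.

Suppose first that $k_1>\kappa(n-1)$. Put $x=k_1-\kappa(n-1)$ and $y=b+1$, so that $x+y+2\kappa(n-1)=A$. Formula \eqref{kadell}, in the variable $1-u$, shows that $\cM$ is integration against $S^{(n)}_{x,y}$. The same formula in the variable $u$ gives the claim. As $\cM'[{\rm J}_\nu]$ is a rational function of $k_1$ without poles for $k_1\ge0$, the claim holds for all $k_1\ge0$.
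\end{proof}

Outside $\cW$, the form $\cM$ is a distribution of positive order. This can be seen already on functions of $t=u_1\cdots u_n\in[0,1]$.

\begin{lemma}\label{growth}
Assume $k_1\notin\cW$, set $\sigma=\kappa(n-1)-k_1>0$, and let $0\le\eta<\min(\sigma,1)$. There is no constant $C$ such that
\begin{equation}\label{bound}
|\cM[g(t)]|\le C\,N^\eta\sup\nolimits_{[0,1]}|g|
\end{equation}
for all $N\ge1$ and all polynomials $g$ of degree at most $N$.
\end{lemma}

\begin{proof}
By \eqref{jack} and Lemma \ref{moments},
\begin{equation}\label{Mj}
\cM[t^j]=\prod_{i=0}^{n-1}\frac{(k_1-i\kappa)_j}{(A-i\kappa)_j}.
\end{equation}
In particular $\cM[t]\ne0$, since $k_1\notin\cW$.

Assume \eqref{bound} and fix $\eta<\eta'<\eta''<\min(\sigma,1)$. Jackson's theorem provides linear operators $V_\ell$, with values in the polynomials of degree at most $2^\ell$, such that $\|V_\ell g-g\|_\infty\le C\,2^{-\ell\eta'}\|g\|_{C^{\eta'}}$. By \eqref{bound}, the limit of $\cM[V_\ell g]$ exists. It extends $\cM$ to a continuous form on the H\"older space $C^{\eta'}([0,1])$. Hence $G(s)=\cM[t^s]$ is holomorphic for $\Re s>\eta'$, and $|G(s)|\le C(1+|s|)$ for $\Re s\ge\eta''$.

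By \eqref{Mj}, the identity
\[
G(s+1)\prod_{i=0}^{n-1}(A-i\kappa+s)=G(s)\prod_{i=0}^{n-1}(k_1-i\kappa+s)
\]
holds at the positive integers. By Carlson's theorem it holds for $\Re s\ge\eta''$. At $s=\sigma$ the right-hand product vanishes, while the left-hand product is positive for all $s>0$. Thus $G(\sigma+j)=0$ for $j=1,2,\dots$. A second use of Carlson's theorem gives $G=0$, which contradicts $G(1)=\cM[t]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wallach}]
A measure representing $\cM$ gives \eqref{bound} with $\eta=0$. So the condition $k_1\in\cW$ is necessary.

If $k_1>\kappa(n-1)$, a representing probability measure was found in the proof of Lemma \ref{moments}. If $k_1=0$, take the Dirac mass at the origin. If $k_1=j\kappa$ with $1\le j\le n-1$, take the measure $S^{(j)}_{\kappa(n-j+1),\,b+1}$ on the face $u_{j+1}=\dots=u_n=0$. By \eqref{jack} and \eqref{kadell}, the integral of ${\rm J}_\nu$ against it is
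\[
\frac{[j\kappa]_\nu}{[n\kappa]_\nu}\,\frac{[n\kappa]_\nu}{[A]_\nu}=\frac{[k_1]_\nu}{[A]_\nu},
\]
as required.
\end{proof}

For $d=1,2,4$ and real $p\ge n$, consider the multiplicities
\begin{equation}\label{grass}
(k_1,k_2,k_3)=\tfrac12\bigl(d(p-n),\,d-1,\,d\bigr).
\end{equation}
For integer $p$, the $\varphi_\lambda$ are the spherical functions of the real, complex or quaternionic Grassmannian of $n$-planes in dimension $p+n$. So \eqref{prod} holds with probability measures. The same is true for every real $p>2n-1$ by \cite{RR}. Since $k_1=(p-n)k_3$, Theorem \ref{wallach} supplies the converse.

\begin{corollary}
For $n\ge2$ and the multiplicities \eqref{grass}, the following are equivalent.
\begin{itemize}
\item[(i)] For all $x,y$, formula \eqref{prod} holds with a complex measure.
\item[(ii)] For all $x,y$, formula \eqref{prod} holds with a probability measure.
\item[(iii)] $p\in\{n,n+1,\dots,2n-1\}$ or $p>2n-1$.
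\end{itemize}
\end{corollary}

\begin{remark}\label{nonsym}
Let ${\rm G}_\mu$ be Opdam's nonsymmetric polynomials, normalized by ${\rm G}_\mu(0)=1$. For $\mu\in W\lambda$, the $W$-average of ${\rm G}_\mu$ is $\varphi_\lambda$. Moreover $\varphi_\lambda$ is a linear combination of these ${\rm G}_\mu$, with coefficients of sum $1$ {\rm\cite{Op}}. Hence a product formula for the ${\rm G}_\mu$, averaged over $Wx\times Wy$, yields \eqref{prod}, and this does not increase the bound on the measures. Our obstructions to \eqref{prod} therefore apply to the ${\rm G}_\mu$ as well.
\end{remark}

\section{Generalized translations}

We write $L^p$ for the space of $W$-invariant functions in $L^p(\T,\delta(\theta)\,d\theta)$.

\begin{definition}
For $x\in\T$, the generalized translation $\tau_x$ is the linear map on $W$-invariant trigonometric polynomials given by $\tau_x\varphi_\lambda=\varphi_\lambda(x)\,\varphi_\lambda$.
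\end{definition}

If \eqref{prod} holds with $\|\mu_{x,y}\|\le C$ for all $x,y$, then
\begin{equation}\label{uniform}
\|\tau_xf\|_\infty\le C\,\|f\|_\infty\qquad\text{for all $x$ and $f$.}
\end{equation}
The first obstruction already rules out much weaker estimates.

\begin{theorem}\label{Lp}
Assume $n\ge2$ and $k_1\notin\cW$. Let $\sigma=(n-1)k_3-k_1$ and
\[
Q=n+2n(k_1+k_2)+2n(n-1)k_3 .
\]
If $Q/\min(\sigma,1)<p\le\infty$, then $\tau_{v_n}$ is bounded neither on $L^p$ nor on $L^{p'}$.
\end{theorem}

\begin{proof}
Every ball of radius $r\le1$ has $\delta$-measure at least $c\,r^Q$. By Bernstein's inequality, a trigonometric polynomial $h$ of degree at most $2N$ in each variable satisfies $|h|\ge\frac12\|h\|_\infty$ on some ball of radius $c/N$. Hence $\|h\|_\infty\le CN^{Q/p}\|h\|_p$.

Let $f=g(u_1\cdots u_n)$ with $\deg g\le N$. Then $f$ and $\tau_{v_n}f$ lie in the span of the $\varphi_\lambda$ with $\lambda_1\le N$, and $\cM[f]=(\tau_{v_n}f)(v_n)$. If $\tau_{v_n}$ were bounded on $L^p$, we would get
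\[
|\cM[f]|\le CN^{Q/p}\|\tau_{v_n}f\|_p\le C'N^{Q/p}\sup\nolimits_{[0,1]}|g|,
\]
contrary to Lemma \ref{growth}. The case of $p'$ follows because $\tau_{v_n}$ is symmetric.
\end{proof}

The second obstruction does not depend on $k_1$.

\begin{theorem}\label{second}
Assume $n\ge2$ and $k_2>k_3>0$. Then \eqref{uniform} is false. In particular there is no product formula \eqref{prod} with uniformly bounded complex measures.
\end{theorem}

The proof uses a rational limit around the vertex $v_1=(\frac\pi2,0,\dots,0)$ instead of the origin. The roots $\alpha$ with $e^{i\alpha(v_1)}=1$ define the system $H=B_1\times B_{n-1}$, with multiplicity $k_2$ on the first factor and $(k_1+k_2,\kappa)$ on the second. Its Weyl group $W_H$ is the stabilizer of $v_1$. Let $\delta_H$ be its Dunkl weight, and let $\cB_H$ be its Bessel function, which is the product of those of the two factors. On $W_H$-invariant functions, the Dunkl transform
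\[
\widehat f(\xi)=c_H\int_{\R^n} f(z)\,\cB_H(z,\xi)\,\delta_H(z)\,dz
\]
is a unitary involution. It preserves the Schwartz space. It also preserves the dense subspace $\mathcal G$ spanned by the products of an invariant polynomial with a Gaussian $e^{-c|z|^2}$, $c>0$.

The next lemma is a transference argument in the spirit of Igari \cite{Ig}.

\begin{lemma}\label{transfer}
Assume \eqref{uniform}. Then, for every $y\in\R^n$ and every $W_H$-invariant Schwartz function $f$,
\begin{equation}\label{sonine}
\Bigl|\int_{\R^n}\cB(y,\xi)\,\widehat f(\xi)\,\delta_H(\xi)\,d\xi\Bigr|\le C'\,\|f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Fix a radial cutoff $0\le\chi\le1$, equal to $1$ near $0$ and with small support. For $f\in\mathcal G$, let $f_\varepsilon$ be the $W$-invariant function on $\T$ which is supported near $Wv_1$ and equals $\chi(\theta-v_1)f((\theta-v_1)/\varepsilon)$ near $v_1$. Multiply $\delta(\theta)\,d\theta$ by a suitable constant and a suitable power of $\varepsilon$. The resulting inner products and norms then satisfy
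\[
\langle f_\varepsilon,g_\varepsilon\rangle_\varepsilon\to\int f\bar g\,\delta_H,\qquad
\|g_\varepsilon\|_{1,\varepsilon}\to\int|g|\,\delta_H .
\]

The Cherednik operators on $\T$ are
\[
{\rm T}_\eta=\partial_\eta+i\sum_{\alpha>0}k_\alpha\,\alpha(\eta)\,\frac{1-s_\alpha}{1-e^{-i\alpha}}-i\rho(\eta).
\]
For every $W$-invariant polynomial $q$, we have $q(-i{\rm T})\varphi_\lambda=q(\xi_\lambda)\varphi_\lambda$. Consider families of functions supported near $Wv_1$ which, around each $v\in Wv_1$, converge in the Schwartz space of the variable $z=(\theta-v)/\varepsilon$. The operator $\varepsilon{\rm T}_\eta$ preserves this class. In it, the term $\varepsilon\rho(\eta)$ and the terms with $e^{i\alpha(v)}\ne1$ tend to $0$. The other terms converge to the Dunkl operator of the roots with $e^{i\alpha(v)}=1$. Consequently
\begin{equation}\label{mom}
\langle q(-i\varepsilon{\rm T})f_\varepsilon,f_\varepsilon\rangle_\varepsilon\longrightarrow\int q(\xi)\,|\widehat f(\xi)|^2\,\delta_H(\xi)\,d\xi .
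\end{equation}

Let $\nu_\varepsilon$ be the positive measure on $\R^n$ which spreads the mass
\[
|\langle f_\varepsilon,\varphi_\lambda\rangle_\varepsilon|^2/\langle\varphi_\lambda,\varphi_\lambda\rangle_\varepsilon
\]
evenly over the orbit $W(\varepsilon\xi_\lambda)$, for each $\lambda$. By \eqref{mom}, all moments of $\nu_\varepsilon$ converge to those of the $W$-average of $|\widehat f|^2\delta_H\,d\xi$. This measure has Gaussian decay, so it is determined by its moments, and the convergence is weak.

Now \eqref{uniform} implies $|\varphi_\lambda(x)|\le C$ for all $\lambda$ and $x$. Together with \eqref{limit} and polarization, this gives
\[
\langle\tau_{\varepsilon y}f_\varepsilon,g_\varepsilon\rangle_\varepsilon\longrightarrow\int\cB(y,\xi)\,\widehat f(\xi)\,\overline{\widehat g(\xi)}\,\delta_H(\xi)\,d\xi\qquad(f,g\in\mathcal G).
\]
By \eqref{uniform}, which extends to continuous functions, the limit is at most $C\|f\|_\infty\int|g|\,\delta_H$ in modulus. Choose $\widehat g(\xi)=e^{-s|\xi|^2}$. Then $g$ is a positive Gaussian with $\int g\,\delta_H=1/c_H$. Letting $s\to0$, we obtain \eqref{sonine} for $f\in\mathcal G$. The general case follows by density.
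\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We compute the left-hand side of \eqref{sonine} for $y=e_1$. Let $m=k_1+k_2+\kappa(n-1)+\frac12$, as in \eqref{bessel}. The corresponding parameters for the two factors of $H$ are $m_1=k_2+\frac12$ and $m_2=m-\kappa$. Put
\[
h=m-m_1-m_2=\kappa-k_2-\tfrac12 .
\]
Consider the Dirichlet distribution
\[
D(w_1,w_2)=\frac{\Gamma(m)}{\Gamma(m_1)\Gamma(m_2)}\,w_1^{m_1-1}w_2^{m_2-1}\,\frac{(1-w_1-w_2)_+^{h-1}}{\Gamma(h)},\qquad w_1,w_2\ge0,
\]
whose last factor is defined by analytic continuation in $h$. Let $\beta$ be the beta probability measure on $[0,1]$ with parameters $\kappa$ and $(n-1)\kappa$. For a smooth function $\phi(c_1,c_2)$ which is even in each variable, set
\[
\Lambda[\phi]=\int_0^1\Bigl\langle D,\ \phi\bigl(\sqrt{tw_1},\sqrt{(1-t)w_2}\,\bigr)\Bigr\rangle\,d\beta(t).
\]
By the Cauchy--Schwarz inequality, the distribution $\Lambda$ is supported in the square $K=\{|c_1|+|c_2|\le1\}$. Its moments are
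\begin{equation}\label{Lmom}
\Lambda[c_1^{2i}c_2^{2j}]=\frac{(\kappa)_i\,((n-1)\kappa)_j\,(m_1)_i\,(m_2)_j}{(n\kappa)_{i+j}\,(m)_{i+j}}.
\end{equation}
We have $g_r(\xi)=\sum_{i+j=r}g_i(\xi_1)\,g_j(\xi_2,\dots,\xi_n)$. So \eqref{bessel}, applied in ranks $n$, $1$ and $n-1$, gives
\[
\cB(e_1,\xi)=\Lambda\bigl[\cB_H((c_1,c_2,0,\dots,0),\xi)\bigr].
\]
By inversion, the integral in \eqref{sonine} equals $c_H^{-1}\Lambda[f(c_1,c_2,0,\dots,0)]$.

Assume \eqref{uniform}. For compactly supported $\phi$, apply Lemma \ref{transfer} to $f(z)=\phi(z_1,|(z_2,\dots,z_n)|)$. It follows that $\Lambda$ is a finite measure on $K$. In particular $\Lambda[\phi_N]$ is bounded, where
\[
\phi_N=\tfrac12\bigl\{(c_1+c_2)^{2N}+(c_1-c_2)^{2N}\bigr\}=\sum_{i+j=N}\binom{2N}{2i}c_1^{2i}c_2^{2j},
\]
since $0\le\phi_N\le1$ on $K$. On the other hand, \eqref{Lmom} yields
\[
\Lambda[\phi_N]=\frac{(\frac12)_N\,N!}{(n\kappa)_N(m)_N}\sum_{i+j=N}\frac{(\kappa)_i(m_1)_i}{(\frac12)_i\,i!}\cdot\frac{((n-1)\kappa)_j(m_2)_j}{(\frac12)_j\,j!}.
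\]
All terms are positive. Keeping those with $N/3\le i\le2N/3$ and using Stirling's formula, we get
\[
\Lambda[\phi_N]\ge c\,N^{\frac32-n\kappa-m}\cdot N\cdot N^{\kappa+m_1-\frac32}\cdot N^{(n-1)\kappa+m_2-\frac32}
=c\,N^{-h-\frac12}=c\,N^{k_2-k_3}.
\]
This is unbounded when $k_2>k_3$.
\end{proof}

\begin{corollary}
Let $n\ge2$ and $k_3>0$. If the Heckman--Opdam polynomials of type $BC_n$, or Opdam's nonsymmetric polynomials, have a product formula with uniformly bounded complex measures, then $k_1\in\cW$ and $k_2\le k_3$.
\end{corollary}

\begin{remark}
For $k_3=0$, the $\varphi_\lambda$ are symmetrized products of Jacobi polynomials, and Gasper's theorem gives \eqref{prod} for all $k_1,k_2\ge0$. Thus, if $k_2>0$, an arbitrarily weak coupling between the variables destroys boundedness. The inequality $k_2\le k_3$ is sharp: equality holds for the symmetric spaces $Sp(n)$ and $Sp(n)/U(n)$.
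\end{remark}

\section{The dual convolution structure}

In this section $\cR$ is any irreducible root system. When it is reduced with two root lengths, $k_s$ and $k_l$ denote the multiplicities of the short and long roots.

\begin{theorem}\label{dual}
Some coefficient $c_{\mu\nu}^\lambda$ in \eqref{lin} is negative in each of the following cases.
\begin{itemize}
\item[(i)] $\cR=BC_n$ with $n\ge2$, $k_1>0$ and $2k_3>k_1+2k_2+1$.
\item[(ii)] $\cR=B_n$ or $C_n$ with $n\ge2$, or $\cR=F_4$, with $k_s>0$ and $2k_l>k_s+1$.
\item[(iii)] $\cR=G_2$, with $k_s>0$ and $3k_l>k_s+2$.
\item[(iv)] $\cR=D_n$ with $n\ge4$, or $\cR=E_6,E_7,E_8$, with $k>2$.
\end{itemize}
In particular, for a constant multiplicity $k$, the conditions in {\rm(ii)} and {\rm(iii)} reduce to $k>1$.
\end{theorem}

The negative coefficients will be found far out along a face of the Weyl chamber. Let $I$ be a proper set of simple roots. Let $\cR_I$ be the set of roots in its span, and let $P^I_\nu$ be the Heckman--Opdam polynomials of $\cR_I$, for weights $\nu$ which are dominant with respect to $I$. Let $\omega$ be a dominant weight which is orthogonal to $I$ and to no other simple root. Denote by $Q^+$ the monoid generated by the positive roots. The formal series
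\[
\Phi=\prod_{\alpha>0,\ \alpha\notin\cR_I}(1-e^{-\alpha})^{-k_\alpha}
\]
is invariant under the Weyl group of $\cR_I$. It has a unique expansion
\begin{equation}\label{Phi}
\Phi=\sum\nolimits_\beta C_\beta\,P^I_{-\beta},
\end{equation}
where $\beta\in Q^+$ and $-\beta$ is dominant with respect to $I$.

\begin{lemma}\label{face}
For each such $\beta$, the coefficient of $P_{2N\omega-\beta}$ in $P_{N\omega}^2$ tends to $C_\beta$ as $N\to+\infty$.
\end{lemma}

\begin{proof}
Write $P_\lambda=\sum_{\beta\in Q^+}c_\beta\,e^{\lambda-\beta}$. Expanding \eqref{eigen} in powers of the $e^{-\alpha}$ gives
\begin{equation}\label{rec}
(2\lambda+2\rho-\beta,\beta)\,c_\beta=2\sum_{\alpha>0}k_\alpha\sum_{j\ge1}(\lambda-\beta+j\alpha,\alpha)\,c_{\beta-j\alpha}.
\end{equation}
Take $\lambda=N\omega+\nu$, with $\nu$ fixed and dominant with respect to $I$.

The terms with $(\omega,\beta)=0$ form a polynomial with highest term $e^\lambda$. It is invariant under the Weyl group of $\cR_I$ and satisfies \eqref{rec} for $\cR_I$. It is therefore equal to $e^{N\omega}P^I_\nu$.

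If $(\omega,\beta)>0$, divide \eqref{rec} by $2N$. By induction on the height of $\beta$, each $c_\beta$ has a limit, and the limits satisfy
\[
(\omega,\beta)\,c_\beta=\sum_{\alpha>0}k_\alpha(\omega,\alpha)\sum_{j\ge1}c_{\beta-j\alpha}.
\]
The coefficients of $e^{-\nu}\Phi P^I_\nu$ obey the same recursion, as one sees by applying the derivation $e^{-\beta}\mapsto(\omega,\beta)e^{-\beta}$. They also have the same initial values. Hence $e^{-N\omega}P_{N\omega+\nu}$ tends to $\Phi P^I_\nu$, coefficient by coefficient.

By triangularity, the coefficient of $P_{2N\omega-\beta}$ in $P_{N\omega}^2$ has a limit $C'_\beta$, and $\Phi^2=\sum C'_\beta\,\Phi P^I_{-\beta}$. Dividing by $\Phi$, we get $C'_\beta=C_\beta$.
\end{proof}

So it is enough to find a negative $C_\beta$. Let $J\supset I$ be a larger set of simple roots. The terms of \eqref{Phi} with $\beta$ in the span of $J$ form the same expansion for the pair $(\cR_J,\cR_I)$. We may thus restrict to $BC_2$, $B_2$, $G_2$ and $D_4$.

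\begin{proof}[Proof of Theorem \ref{dual}, parts {\rm(i)--(iii)}]
In $BC_2$, take $I=\{e_2\}$ and $x=e^{e_2}$. The part of $\Phi$ of degree one in $e^{-e_1}$ is
\[
e^{-e_1}\{k_1+k_3(x+x^{-1})\}.
\]
On the unit circle, the mean of $x+x^{-1}$ for the weight $|1-x|^{2k_1}|1-x^2|^{2k_2}$ is $-2k_1/(k_1+2k_2+1)$. By orthogonality,
\[
C_{e_1}=k_1\,\frac{k_1+2k_2+1-2k_3}{k_1+2k_2+1}.
\]
This proves (i). The case $k_2=0$ is that of $B_2$, with $k_s=k_1$ and $k_l=k_3$, and it proves (ii).

In $G_2$, let $I=\{\gamma\}$ be the short simple root. Put $x=e^{\gamma/2}$ and $M_j=x^j+x^{-j}$. Up to a factor orthogonal to $\gamma$, the part of $\Phi$ of degree one in the long simple root is $k_lM_3+k_sM_1$. For the weight $|1-x^2|^{2k_s}$, the means of $M_1^2$ and $M_1^4$ are
\[
\frac2{k_s+1}\qquad\text{and}\qquad\frac{12}{(k_s+1)(k_s+2)}.
\]
Since $M_3=M_1^3-3M_1$, the coefficient of the orthogonal polynomial $M_1$ is
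\[
k_s+k_l\Bigl(\frac6{k_s+2}-3\Bigr)=k_s\,\frac{k_s+2-3k_l}{k_s+2}.
\]
This proves (iii).
\end{proof}

In $D_4$, let $I=\{\gamma_1,\gamma_2,\gamma_3\}$ consist of the three end nodes, and let $\alpha_0$ be the highest root. The positive roots outside $\cR_I$ are $\alpha_0$ and the eight roots $\frac12(\alpha_0\pm\gamma_1\pm\gamma_2\pm\gamma_3)$. Put $z=e^{-\alpha_0/2}$ and $e^{\gamma_j/2}=e^{i\theta_j}$. Let $dm$ be the probability measure on $(\R/2\pi\Z)^3$ proportional to $\prod_j|\sin\theta_j|^{2k}\,d\theta$. Averaging \eqref{Phi} against $dm$, we get for $|z|<1$
\begin{equation}\label{Z}
Z(z):=\sum_{j\ge0}C_{j\alpha_0}\,z^{2j}=(1-z^2)^{-k}F(z),
\end{equation}
where
\[
F(z)=\int\prod_{w\in\{\pm1\}^3}(1-ze^{iw\cdot\theta})^{-k}\,dm(\theta).
\]
For instance $C_{\alpha_0}=k(1+6k-3k^2)/(k+1)^2$, which is negative for $k>1+2/\sqrt3$. To reach every $k>2$, we compare the singularities of $F$ at $z=1$ and $z=i$.

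\begin{lemma}\label{sing}
Let $k>1$. As $r\nearrow1$, we have
\[
F(r)\le C(1-r)^{1-2k}\qquad\text{and}\qquad F(ir)\sim c\,(1-r)^{3-4k},\quad\text{with }c>0 .
\]
\end{lemma}

\begin{proof}
The cube $\{\pm1\}^3$ is the union of two opposite regular tetrahedra. Let $w_0,\dots,w_3$ be the vertices of one of them, and put $\psi_j=w_j\cdot\theta$.

For $z=r$, the product in $F$ equals $\prod_j|1-re^{i\psi_j}|^{-2k}$. Given $\theta$, choose $j$ minimizing $|1-e^{i\psi_j}|$. As $l$ runs over the three other indices, $\psi_j+\psi_l$ runs over $2\theta_1,2\theta_2,2\theta_3$ up to signs. Moreover
\[
|1-e^{i(\psi_j+\psi_l)}|\le2\,|1-e^{i\psi_l}|\le4\,|1-re^{i\psi_l}|.
\]
So the weight absorbs three of the four factors, and the integrand is at most $C\sum_j|1-re^{i\psi_j}|^{-2k}$. This gives the first estimate.

For $z=ir$, we use a partition of unity and work near a point $\theta^*$. Let
\[
S=\{w\in\{\pm1\}^3:\ i\,e^{iw\cdot\theta^*}=1\}.
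\]
The factors with $w\notin S$ are smooth near $\theta^*$, up to $r=1$. The set $S$ contains no pair $\pm w$, because $i^2\ne1$. A maximal subset of the cube without such a pair is a tetrahedron, a face, or a vertex with its three neighbours. Faces and sets of the last kind lie in an open half-space, and so do three vertices of a tetrahedron. There are thus two cases.

\smallskip\noindent
\emph{Case 1: there is $\eta\in\R^3$ with $w\cdot\eta>0$ for all $w\in S$.} If $\sin\theta_j^*=0$, then $S$ is stable under the change of sign of the $j$-th coordinate. After averaging $\eta$ over these sign changes, we may assume that $\eta_j=0$ for all such $j$. Near $\theta^*$, the weight is then smooth along the lines $\theta+s\eta$. On these lines, the product over $w\in S$ is holomorphic for $\operatorname{Im}s>0$. It is $O((\operatorname{Im}s)^{-4k})$ there, uniformly in $r$ and $\theta$. The boundary values of such functions form a bounded family of distributions in $s$ \cite[Theorem 3.1.11]{Ho}. The contribution of a neighbourhood of $\theta^*$ is therefore $O(1)$.

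\smallskip\noindent
\emph{Case 2: $S$ is a tetrahedron.} There are finitely many such points, and $(\frac\pi2,\frac\pi2,\frac\pi2)$ is one of them. Adding two vertices of $S$ shows that $e^{2i\theta_j^*}=-1$ for each $j$. So the weight is smooth and positive at $\theta^*$. Each of the four factors with $w\notin S$ tends to $2^{-k}$ at $\theta^*$. Label the vertices of $S$ by $w_0,\dots,w_3$ and set $w_j\cdot(\theta-\theta^*)=(1-r)s_j$, so that $\sum s_j=0$. The function $\prod_j(1+|s_j|)^{-k}$ is integrable on this hyperplane, since $k>1$. By dominated convergence, the contribution of $\theta^*$ is equivalent to a positive multiple of
\[
(1-r)^{3-4k}\int_{\sum s_j=0}\ \prod_{j=0}^3(1-is_j)^{-k}\,ds .
\]
Now $(1-is)^{-k}$ is the Fourier transform of $t_+^{k-1}e^{-t}/\Gamma(k)$. So the last integral is a positive multiple of $\int_0^\infty t^{4k-4}e^{-4t}\,dt$. All these contributions have the same sign, and the second estimate follows.
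\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}, part {\rm(iv)}]
Let $k>2$, and suppose that all $C_{j\alpha_0}$ are nonnegative. Then $|Z(ir)|\le Z(r)$ for $0<r<1$. By \eqref{Z} and Lemma \ref{sing},
\[
(1-r)^{3-4k}\le C\,(1-r)^{1-3k}\qquad\text{as }r\nearrow1 .
\]
This forces $k\le2$, a contradiction. Hence some $C_{j\alpha_0}$ is negative, and Lemma \ref{face} concludes the proof.
\end{proof}

\begin{corollary}
Let $\cR$ be irreducible and reduced. If the coefficients in \eqref{lin} are nonnegative for one constant multiplicity $k>2$, then $\cR$ is of type $A$.
\end{corollary}

\begin{remark}
At $k=1$ the $c_{\mu\nu}^\lambda$ are tensor product multiplicities, so they are nonnegative. The threshold $k>1$ in types $B$, $C$, $F$ and $G$ therefore cannot be lowered. The two coefficients computed for $B_2$ and $G_2$ vanish at $k=1$ and change sign there. Compare with the failure of saturation for these root systems {\rm\cite{KLM}}.
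\end{remark}

\end{document}
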